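# On the shortest laws of unitriangular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a word in a free group we associate a cycle and a filtered space of functions on its vertices, given by the coefficients of the Magnus expansion. Comparing the dimensions of these spaces, we show that over any field a word of depth $k$ has length at least $2k$, unless it is conjugate to a power of a generator. This determines the girth of every term of the Zassenhaus $2$-filtration of a free group, and all shortest laws of the unitriangular groups in characteristic two.

## 0. Introduction

A *law* of a group $G$ is a nontrivial element of a free group that takes the value $1$ under every substitution of elements of $G$. Lengths of laws measure how efficiently free groups are approximated by finite and nilpotent groups (see, for example, [B, ET]). The exact length of the shortest law is rarely known. In this paper we find it for the Sylow $2$-subgroups of the general linear groups in characteristic two.

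Let $F$ be the free group on a finite set $X$ with $|X|\ge2$, and let $|w|$ be the length of $w\in F$. Fix a field $K$. The *Magnus expansion* [M] is the homomorphism $\mu$ from $F$ to the units of $K\langle\langle X\rangle\rangle$ given by $\mu(x)=1+x$. The *depth* $d(w)$ is the least degree of a monomial occurring in $\mu(w)-1$. Put
$$D_k=\{w\in F\mid d(w)\ge k\}.$$
In characteristic $0$ this is the $k$-th term of the lower central series. In characteristic $p$ it is the $k$-th term of the Zassenhaus filtration (see [J]). In both cases the nontrivial elements of $D_k$ are exactly the laws of the group $UT_k(K)$ of upper unitriangular $k\times k$ matrices. The least length of such an element is the *girth* of $D_k$.

The girth has mostly been studied in characteristic $0$. Fox [F] obtained the lower bound $k/2$, and Malestein and Putman [MP] improved it to $k$. Recently Keren [K] proved that for $k\ge 2$ a nontrivial element of $D_k$ has at least $2k$ syllables, and hence length at least $2k$. Upper bounds of order $k^{1.45}$ were obtained in [ET, E].

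Characteristic $p$ behaves differently. If $q$ is a power of $p$, then $x^q$ has both length and depth $q$, while the commutator $[x^q,y^q]$ has depth $2q$ and only four syllables. So the syllable bound fails, and the length bound $2k$ has exceptions. We show that the powers of the generators are the only exceptions, up to conjugacy.

**Theorem 4.3.** *Let $K$ be any field. If $1\ne w\in F$ is not conjugate to a power of a generator, then $|w|\ge 2\,d(w)$.*

In characteristic $0$ this inequality is known from [K]; the new case is positive characteristic. The constant $2$ is best possible, and in characteristic two the theorem gives a complete answer.

**Theorem 4.4.** *Let $\operatorname{char}K=2$, $k\ge2$, and $q=2^{\lceil\log_2k\rceil}$. Then the girth of $D_k$ is $q$. The shortest laws of $UT_k(K)$ are exactly the words $x^{\pm q}$, $x\in X$, and every law that is not conjugate to a power of a generator has length at least $2k$.*

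The corresponding statement for symmetric groups is a conjecture of Abért and Virág [AV]; see also [B, Section 10]. It says that the Sylow $2$-subgroup $W_n$ of the symmetric group of degree $2^n$ has no law shorter than $x^{2^n}$. We prove it for words of depth at least $2^{n-1}$ (Corollary 4.6), which include all the laws that $W_n$ inherits from its unitriangular representation of degree $2^{n-1}+1$. We do not prove the full conjecture. For odd $p$ we determine the girth only for some values of $k$ (Corollary 4.5).

We now briefly describe the proof. Write a word of depth at least $k$ around a cycle. The Magnus coefficients of degree at most $m<k$ are well-defined functions on its vertices, and they span a space of some dimension $h(m)$. An exact formula expresses $h(m+1)$ through ranks on the edges. It shows that $h$ grows by at least $2$ at each step, unless the word is a proper power. Since $h$ cannot exceed the length of the cycle, the bound follows.

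The difference operators below are a form of Fox's calculus [F]. The double count in Lemma 3.1 is the linear version of Shearer's inequality [CGFS]. Lemma 3.3 is modelled on the theorem of Morse and Hedlund [MH] that slow growth of complexity forces periodicity.

## 1. The filtered space $P$

For a monomial $u$ in the letters of $X$, let $\varphi_u(g)$ be the coefficient of $u$ in $\mu(g)$. The function attached to the empty monomial is the constant $1$. Define
$$P_m=\operatorname{span}\{\varphi_u\mid \deg u\le m\},\qquad P_{-1}=0,\qquad P=\bigcup_m P_m .$$
These are spaces of functions $F\to K$. For $x\in X$ and $f\in P$ write
$$(\partial_xf)(g)=f(gx)-f(g).$$
Since $\mu(gx)=\mu(g)(1+x)$, we have
$$\partial_x\varphi_{uy}=\begin{cases}\varphi_u,&y=x,\\ 0,&y\in X\setminus\{x\}.\end{cases}\tag{1.1}$$

Let $A=X\cup X^{-1}$.

**Lemma 1.1.** *Let $m\ge0$.*

*a) $\partial_xP_m\subseteq P_{m-1}$ for all $x\in X$.*

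*b) For any family $(f_x)_{x\in X}$ in $P_m$ there is $f\in P_{m+1}$ with $\partial_xf=f_x$ for all $x$.*

*c) If $f\in P_m$ and $a\in A$, then the function $g\mapsto f(ga)$ belongs to $P_m$.*

*d) If $f\in P_m$ and $d(w)>m$, then $f(wg)=f(g)$ for all $g\in F$.*

**Proof.** Part a) follows from (1.1). For b), write $f_x=\sum_u c_{u,x}\varphi_u$ and take $f=\sum_{u,x}c_{u,x}\varphi_{ux}$. For c), note that $\mu(ga)=\mu(g)\mu(a)$, so $\varphi_u(ga)$ is a fixed linear combination of the $\varphi_{u'}(g)$, where $u'$ runs over the prefixes of $u$. For d), note that $\mu(wg)-\mu(g)=(\mu(w)-1)\mu(g)$ has no terms of degree at most $m$. ∎

**Lemma 1.2.** *A word $w\neq1$ is a law of $UT_k(K)$ if and only if $d(w)\ge k$.*

**Proof.** Substitute $x\mapsto I+N_x$, where the $N_x$ are strictly upper triangular. The value of $w$ is then $\mu(w)$ evaluated at the $N_x$. A product of $k$ such matrices vanishes, so $d(w)\ge k$ implies that $w$ is a law.

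Conversely, suppose that $\varphi_u(w)\ne0$, where $u=y_1\cdots y_j$ and $1\le j<k$. Let $N_x$ be the sum of the matrix units $E_{i,i+1}$ over those $i\le j$ for which $y_i=x$. Then the $(1,j+1)$ entry of the value of $w$ is $\varphi_u(w)$, so $w$ is not a law. ∎

**Lemma 1.3.** *Let $v\in F$ have finite depth, and let $s\ge1$. If $\operatorname{char}K=0$, then $d(v^s)=d(v)$. If $\operatorname{char}K=p$ and $q$ is the largest power of $p$ dividing $s$, then $d(v^s)=q\,d(v)$.*

**Proof.** Write $\mu(v)=1+z$. In characteristic $0$ we have $(1+z)^s-1=sz+\cdots$, where the omitted terms are multiples of higher powers of $z$. In characteristic $p$ we have
$$(1+z)^s-1=(1+z^q)^{s/q}-1=(s/q)z^q+\cdots.$$
The algebra $K\langle X\rangle$ has no zero divisors, so the lowest degree in $z^q$ is $q\,d(v)$. ∎

## 2. The cycle $\Gamma_w$

Throughout Sections 2 and 3 we fix $k\ge 2$ and a nonempty cyclically reduced word
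$$w=a_1a_2\cdots a_L,\qquad a_i\in A,$$
with $d(w)\ge k$. We denote by $r$ the number of generators occurring in $w$.

Extend the sequence $(a_i)$ periodically to all $i\in\mathbf Z$. Define $g_i\in F$ by $g_0=1$ and $g_i=g_{i-1}a_i$, so that $g_{i+L}=wg_i$.

The cycle $\Gamma_w$ has vertex set $V=\mathbf Z/L\mathbf Z$. Passing from $i-1$ to $i$ we read the letter $a_i$, and passing from $i$ to $i-1$ we read $a_i^{-1}$. The *turn* at a vertex $i$ is the set
$$\tau(i)=\{a_{i+1},\,a_i^{-1}\}$$
of letters that can be read on leaving $i$. It has two elements, because $w$ is cyclically reduced.

For $a\in A$ set
$$V_a=\{i\in V\mid a\in\tau(i)\}.$$
For $i\in V_a$, let $i\cdot a$ be the neighbour of $i$ reached by reading $a$. The map $i\mapsto i\cdot a$ is a bijection $V_a\to V_{a^{-1}}$, with inverse $j\mapsto j\cdot a^{-1}$. For $x\in X$, the elements of $V_x$ correspond bijectively to the occurrences of $x^{\pm1}$ in $w$. Hence
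$$\sum_{x\in X}|V_x|=L.\tag{2.1}$$

Let $0\le m\le k-1$. By Lemma 1.1 d), for $f\in P_m$ the value $f(g_i)$ depends only on $i$ modulo $L$. We denote it by $f[i]$. Note that
$$f[i\cdot a]=f(g_ia)\qquad(i\in V_a).\tag{2.2}$$
Evaluation at $i$ is a linear functional $e_i\in P_m^*$. It is nonzero, since $1\in P_m$.

**Definition 2.1.** For $0\le m\le k-1$ and $a\in A$, put
$$h(m)=\dim\operatorname{span}\{e_i\mid i\in V\},\qquad h_a(m)=\dim\operatorname{span}\{e_i\mid i\in V_a\},$$
where the spans are taken in $P_m^*$.

Equivalently, $h(m)$ and $h_a(m)$ are the dimensions of the restrictions of $P_m$ to $V$ and to $V_a$. In particular, $h(m)\le L$.

**Lemma 2.2.** *Let $0\le m\le k-1$, $a\in A$, and $c_i\in K$. In $P_m^*$ we have*
$$\sum_{i\in V_a}c_ie_i=0\quad\text{if and only if}\quad\sum_{i\in V_a}c_ie_{i\cdot a}=0.$$
*Consequently $h_a(m)=h_{a^{-1}}(m)$.*

**Proof.** Suppose that the first relation holds, and let $f\in P_m$. By Lemma 1.1 c) we may apply this relation to the function $g\mapsto f(ga)$. By (2.2) this gives $\sum c_if[i\cdot a]=0$. The converse is the same statement for $a^{-1}$. ∎

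**Lemma 2.3.** *For $0\le m\le k-2$,*
$$h(m+1)=1+\sum_{x\in X}h_x(m).$$

**Proof.** Let $U$ be the restriction of $P_{m+1}$ to $V$, and let $U_x$ be the restriction of $P_m$ to $V_x$. To $f\in U$ assign the family of functions
$$i\mapsto f[i\cdot x]-f[i],\qquad i\in V_x,\quad x\in X.$$
By (2.2) and Lemma 1.1 a), this defines a linear map $U\to\bigoplus_xU_x$. It is surjective by Lemma 1.1 b). Its kernel consists of the functions taking equal values at the two ends of every edge of $\Gamma_w$, that is, of the constants. ∎

**Lemma 2.4.** $h(k-1)\le L-r+1$.

**Proof.** Let $x$ be a generator occurring in $w$. For $i\in V_x$, put $\varepsilon_i=1$ if $a_{i+1}=x$, and $\varepsilon_i=-1$ if $a_i=x^{-1}$.

Given $f\in P_{k-2}$, use Lemma 1.1 b) to choose $\psi\in P_{k-1}$ with $\partial_x\psi=f$ and $\partial_y\psi=0$ for $y\ne x$. Adding the increments of $\psi$ around the cycle gives
$$\sum_{i\in V_x}\varepsilon_if[i]=\psi(g_L)-\psi(g_0)=0.$$
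So the functionals $e_i$, $i\in V_x$, are linearly dependent in $P_{k-2}^*$, and $h_x(k-2)\le|V_x|-1$. For the generators not occurring in $w$ we have $h_x(k-2)=|V_x|=0$. Now apply Lemma 2.3 and (2.1). ∎

## 3. The function $h$

Fix $m$ with $0\le m\le k-2$, and regard the $e_i$ as vectors in $P_m^*$. Call a set $C\subseteq V$ a *circuit* if the vectors $e_i$, $i\in C$, are linearly dependent and $C$ is minimal with this property. A circuit has at least two elements, since every $e_i$ is nonzero.

**Lemma 3.1.** *We have $\sum_{x\in X}h_x(m)\ge h(m)$. If equality holds, then all vertices of any given circuit have the same turn.*

**Proof.** Choose $B\subseteq V$ so that the $e_i$, $i\in B$, form a basis of $\operatorname{span}\{e_i\mid i\in V\}$. Clearly $h_a(m)\ge|B\cap V_a|$. Every vertex lies in exactly two of the sets $V_a$. Thus, by Lemma 2.2,
$$2\sum_{x\in X}h_x(m)=\sum_{a\in A}h_a(m)\ge\sum_{a\in A}|B\cap V_a|=2|B|=2h(m).$$

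Assume that equality holds. Then for every $a$ the vectors indexed by $B\cap V_a$ span all the vectors indexed by $V_a$. Let $\tau(i)=\{a,b\}$. The unique expansion of $e_i$ in our basis is supported both on $V_a$ and on $V_b$. So it involves only vertices with turn $\{a,b\}$.

It follows that the subspaces
$$E_\tau=\operatorname{span}\{e_i\mid\tau(i)=\tau\}$$
form a direct sum. Any linear relation among the $e_i$ therefore splits into relations, one for each turn. By minimality, a circuit involves only one turn. ∎

**Lemma 3.2.** *Suppose that $\sum_{x}h_x(m)=h(m)$ and that there is a circuit. Then $w$ is a proper power.*

**Proof.** Write $i\sim j$ if $i$ and $j$ are distinct vertices lying in a common circuit $C$. In that case $\tau(i)=\tau(j)$ by Lemma 3.1. Moreover, if $a\in\tau(i)$, then $C\subseteq V_a$, and $C\cdot a$ is again a circuit by Lemma 2.2. Thus
$$i\sim j,\ \ a\in\tau(i)\quad\Longrightarrow\quad i\cdot a\sim j\cdot a.\tag{3.1}$$

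Choose $i\sim j$, represented by integers with $i<j<i+L$. Put $a=a_{i+1}$. Then $i\cdot a=i+1$, and $j\cdot a=j+\epsilon$ for some direction $\epsilon=\pm1$.

By (3.1), the vertices $i+1$ and $j+\epsilon$ are related, so they have the same turn. At both of them the letter $a^{-1}$ leads back to the previous vertex. The other letter of the turn therefore leads on to $i+2$ and to $j+2\epsilon$. By induction, for every $t\ge0$ we have $i+t\sim j+\epsilon t$, and the two steps
$$i+t\to i+t+1,\qquad j+\epsilon t\to j+\epsilon(t+1)$$
read the same letter.

Suppose that $\epsilon=-1$. If $j-i$ is even, then $t=(j-i)/2$ gives a vertex related to itself, which is impossible. If $j-i$ is odd, then for $t=(j-i-1)/2$ the two steps traverse one edge in opposite directions. This would make a letter equal to its inverse, which is also impossible.

Hence $\epsilon=1$, and the sequence $(a_t)$ has period $j-i$ as well as period $L$. It then has period $\gcd(j-i,L)$, a proper divisor of $L$. So $w$ is a proper power. ∎

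**Lemma 3.3.** *If $w$ is not a proper power, then $h(m+1)\ge h(m)+2$ for $0\le m\le k-2$.*

**Proof.** By Lemmas 2.3 and 3.1 we have $h(m+1)\ge h(m)+1$, with equality only if $\sum_xh_x(m)=h(m)$. Suppose that equality holds. By Lemma 3.2 there is no circuit, so $h(m)=L$. Then $h(m+1)=L+1$, which is impossible. ∎

## 4. Length theorem

**Proposition 4.1.** *Let $w$ be a nonempty cyclically reduced word that is not a proper power and involves $r$ generators. If $d(w)\ge k\ge2$, then $r\ge2$ and*
$$|w|\ge2k+2r-4.$$

**Proof.** We have $h(0)=1$, and $h_x(0)=1$ exactly when $x$ occurs in $w$. So $h(1)=r+1$ by Lemma 2.3. Lemma 3.3 with $m=0$ gives $r\ge2$. Applying the same lemma for $m=1,\dots,k-2$, we obtain
$$h(k-1)\ge r+1+2(k-2).$$
By Lemma 2.4, the left-hand side is at most $|w|-r+1$. ∎

**Corollary 4.2.** *Let $v$ be a cyclically reduced word of length at least $2$ that is not a proper power. Then $d(v)$ is finite and $|v|\ge2\,d(v)$.*

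**Proof.** This is clear if $d(v)=1$. Otherwise Proposition 4.1 gives $|v|\ge2k$ for every integer $k$ with $2\le k\le d(v)$. ∎

**Theorem 4.3.** *Let $K$ be any field. If $1\ne w\in F$ is not conjugate to a power of a generator, then $|w|\ge2\,d(w)$.*

**Proof.** Conjugation preserves depth, and cyclic reduction does not increase length. So we may assume that $w$ is cyclically reduced. Write $w=v^s$, where $s\ge1$ and $v$ is cyclically reduced and not a proper power. By hypothesis $|v|\ge2$. Corollary 4.2 and Lemma 1.3 give
$$|w|=s|v|\ge2s\,d(v)\ge2\,d(w).\qquad∎$$

Equality is attained. If $\operatorname{char}K=p$ and $q,q'$ are powers of $p$, then $\mu(x^q)=1+x^q$ and $\mu(y^{q'})=1+y^{q'}$. For distinct generators $x,y$ and $[g,g']=gg'g^{-1}g'^{-1}$, the lowest term of $\mu([x^q,y^{q'}])-1$ is $x^qy^{q'}-y^{q'}x^q$. Therefore
$$d([x^q,y^{q'}])=q+q',\qquad |[x^q,y^{q'}]|=2(q+q').\tag{4.1}$$

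**Theorem 4.4.** *Let $\operatorname{char}K=2$, $k\ge2$, and $q=2^{\lceil\log_2k\rceil}$. Then the girth of $D_k$ is $q$. The shortest laws of $UT_k(K)$ are exactly the words $x^{\pm q}$, $x\in X$, and every law that is not conjugate to a power of a generator has length at least $2k$.*

**Proof.** By Lemma 1.2, the laws are the nontrivial words of depth at least $k$. By Lemma 1.3, a conjugate of $x^s$ is such a word exactly when $s$ is a nonzero multiple of $q$. Its length is then at least $q$, with equality only for $x^{\pm q}$. By Theorem 4.3, every other law has length at least $2k$, and $2k>q$. ∎

The same argument, together with (4.1), applies to every prime.

**Corollary 4.5.** *Let $\operatorname{char}K=p$, and let $q$ be the least power of $p$ with $q\ge k$. Then the girth of $D_k$ is at least $\min\{q,2k\}$. Equality holds if $q\le2k$, and also if $k$ is a sum of two powers of $p$.*

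Finally, let $K=\mathbf F_2$ and $n\ge2$. Realize $W_n$ as the group of transformations of $\mathbf F_2^n$ of the form
$$t_i\mapsto t_i+f_i(t_1,\dots,t_{i-1}),\qquad 1\le i\le n.$$
The functions of $t_1,\dots,t_{n-1}$, together with $t_n$, span an invariant space of dimension $2^{n-1}+1$. The action on this space is faithful, since the space contains all the coordinates. A finite $2$-group is unipotent in characteristic two, so $W_n$ embeds in $UT_{2^{n-1}+1}(\mathbf F_2)$. Thus every nontrivial word of depth greater than $2^{n-1}$ is a law of $W_n$.

**Corollary 4.6.** *Let $n\ge2$. Every law of $W_n$ whose depth over $\mathbf F_2$ is at least $2^{n-1}$ has length at least $2^n$. The same holds for every law of $W_n$ that is conjugate to a power of a generator.*

**Proof.** The map $t\mapsto t+1$ on $\mathbf Z/2^n\mathbf Z$, written in binary digits, is an element of $W_n$ of order $2^n$. So a conjugate of $x^s$ is a law only if $2^n$ divides $s$. For all other words, apply Theorem 4.3. ∎

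Hence a counterexample to the conjecture of Abért and Virág, if one exists, has depth less than $2^{n-1}$ and is not conjugate to a power of a generator.
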